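\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\bm}[1]{\boldsymbol{#1}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pint}{P_{\mathrm{int}}}
\newcommand{\Pone}{P_{\mathrm{one}}}
\newcommand{\mint}{m_{\mathrm{int}}}
\newcommand{\mone}{m_{\mathrm{one}}}
\allowdisplaybreaks

\title{Multi-Way Relay Networks: Dispersion, Strong Converse Exponent and Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Timo, Lechner, Ong and Johnson determined, up to a boundary, when $L$ nodes can exchange correlated sources through a relay with an orthogonal uplink and a broadcast downlink. We determine what happens at and beyond that boundary. Under a regularity condition, we find the exact second-order term in the number of source symbols that an interactive code can exchange with $n$ channel uses and error probability $\epsilon$. The code needs no feedback links, and the relay does not decode the sources. For every source and all channels, we find the exact exponent of the probability of correct decoding. This exponent is the same with and without interaction. The second-order term is not: we give conditions under which one-round codes attain it, and conditions under which they fall short.
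\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{uppose} that $L$ nodes observe correlated data, and that every node wants a lossless copy of all of it. The nodes can reach one another only through a relay. Each has its own noisy channel to the relay (the \emph{orthogonal uplink}), and the relay answers over a noisy broadcast channel (the \emph{downlink}).

Timo, Lechner, Ong and Johnson~\cite[Thm.~1]{TLOJ}, building on~\cite{WWW,Tuncel,Han}, found the first-order limit of this network. Let $W_l$ be the source of Node~$l$, $C_l$ its uplink capacity and $Y_{0,l}$ its downlink output. With one channel use per source symbol, the error probability can be made to vanish if, for some downlink input $X_0$,
\begin{equation}\label{eq:first}
H(W_S|W_{S^c})<\sum_{l\in S}C_l
\qquad\text{and}\qquad
H(W_1,\ldots,W_L|W_l)<I(X_0;Y_{0,l})
\end{equation}
for every nonempty strict subset $S$ of the nodes and every $l$. The corresponding weak inequalities are necessary. No condition is placed on the total entropy, so the relay is in general unable to decode the sources. Related work on finite-field uplinks~\cite{OLJK,OT} is also confined to first order.

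This theorem leaves three questions open. What happens when~\eqref{eq:first} holds with equality? How many source symbols can be exchanged with $n$ channel uses and error probability $\epsilon$? How quickly does the probability of success decay outside the region? Such questions have been answered for a single channel~\cite{PPV,DK}, for point-to-point joint source-channel coding~\cite{WIK,KV} and for Slepian-Wolf coding~\cite{TK,NH,OH}. We take them up for the relay network.

The main difficulty lies on the downlink. Chance decides how much each node learns from its channel output and from its own source. The relay could help the unlucky nodes at the expense of the lucky ones by adjusting its input distribution, but it sees neither the sources nor the downlink noise. We show that it can measure the shortfall of every node without wasting any rate.

\medskip
\emph{Paper Outline:}
\begin{itemize}
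\item {\bf Section~\ref{sec:second}:} We define the codes and give the exact second-order term for interactive codes.
\item {\bf Section~\ref{sec:exp}:} We give the exact strong converse exponent, with no assumption on the source or the channels.
\item {\bf Section~\ref{sec:one}:} We compare interactive codes with the one-round codes of~\cite{TLOJ} at second order.
\end{itemize}
The proofs and a counterexample are in the appendices.

\medskip
\emph{Notation:} Alphabets are finite, logarithms are binary and sequences are in boldface. A \emph{cut} is a nonempty strict subset $S$ of $\{1,\ldots,L\}$, and ${\sim}l\triangleq\{l\}^c$. For numbers $k_1,\ldots,k_L$ we write $k(S)\triangleq\sum_{l\in S}k_l$. A channel $q$ with input pmf $P$ and output pmf $Q$ has mutual information $I(P,q)$ and \emph{information density} $\log(q(y|x)/Q(y))$. Densities of sequences are sums over their letters. A minimum over the empty set is $+\infty$.

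\section{Joint Source-Channel Coding at the Boundary}\label{sec:second}

\subsection{Setup}

Let $L\ge2$. The source emits $m$ independent copies of $W=(W_1,\ldots,W_L)\sim p$. We call the block $\bm W$, and Node~$l$ observes $\bm W_l$. There are $L+1$ independent discrete memoryless channels. Uplink $l$ has law $q_l(y|x)$, input $\bm X_l$ and output $\bm Y_l$. The downlink has law $q_0(y_1,\ldots,y_L|x)$ and input $\bm X_0$. Its output at Node~$l$ is $\bm Y_{0,l}$, with marginal law $q_{0,l}$.

\begin{definition}
An $(m,n)$ \emph{interactive code} uses each of the $L+1$ channels $n$ times, in an order that is fixed in advance. Each input of Node~$l$ is a function of $\bm W_l$ and the downlink outputs it has received so far. Each input of the relay is a function of the uplink outputs it has received so far. At the end, Node~$l$ estimates $\bm W$ from $(\bm W_l,\bm Y_{0,l})$. The code is a \emph{one-round code} if all uplink uses precede all downlink uses.
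\end{definition}

The codes of~\cite{TLOJ} are the one-round codes with $m=n$. Let $\set C$ be the event that all $L$ estimates are correct. Let $\Pint(m,n)$ and $\Pone(m,n)$ be the largest values of $\PP[\set C]$ over the two classes. Both are nonincreasing in $m$, since a source symbol can be frozen at its most favourable value. Let $\mint(n,\epsilon)$ and $\mone(n,\epsilon)$ be the largest $m$ for which they are at least $1-\epsilon$.

Put $h_S(w)\triangleq-\log p(w_S|w_{S^c})$, with $h_S(w)=\infty$ if $p(w)=0$. Write $H_S\triangleq H(W_S|W_{S^c})$ and $I_l(P)\triangleq I(P,q_{0,l})$. In source symbols per channel use, the first-order limit is
\begin{equation*}
\rho\triangleq\sup\big\{r\ge0:\ rH_S\le C(S)\text{ for all cuts }S,\text{ and some $P$ has }rH_{\sim l}\le I_l(P)\text{ for all }l\big\}.
\end{equation*}

\begin{definition}
The network is \emph{regular} if the following hold.
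\begin{enumerate}
\item[(i)] $H(W_j|W_l)>0$ whenever $j\ne l$, and every uplink and every downlink marginal has positive capacity.
\item[(ii)] Each uplink has a unique capacity-achieving input pmf $P_l$, and $\min_l I_l(P)/H_{\sim l}$ has a unique maximiser $P_0$.
\end{enumerate}
\end{definition}

Condition (ii) holds, by strict concavity, if the transition matrix of every uplink and every downlink marginal has linearly independent rows. This covers all binary-input channels of positive capacity.

\subsection{Main Result}

Consider a regular network, so that $0<\rho<\infty$. Abbreviate $I_l\triangleq I_l(P_0)$. Call a cut \emph{tight} if $C(S)=\rho H_S$, and call Node~$l$ \emph{active} if $I_l=\rho H_{\sim l}$. The Lagrange multipliers of the downlink constraints form the compact set
\begin{equation*}
\Lambda\triangleq\Big\{\eta\in[0,\infty)^L:\ \sum_l\eta_lH_{\sim l}=1,\ \ \sum_l\eta_lI_l(P)\le\rho\text{ for all }P\Big\}.
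\end{equation*}
By the minimax theorem, $\Lambda$ is nonempty exactly when some node is active. Call Node~$l$ \emph{binding} if $\eta_l>0$ for some $\eta\in\Lambda$. Since $I_l\ge\rho H_{\sim l}$ for all $l$, binding nodes are active.

Let $\imath_l$ be the information density of $(P_l,q_l)$ and $V_l$ its variance. Let $\jmath_l$ be the information density of $(P_0,q_{0,l})$. Take the following centred Gaussian objects to be mutually independent:
\begin{itemize}
\item a vector $(T_S)_S$ whose covariance matrix is $\rho$ times that of $(h_S(W))_S$;
\item scalars $Z_1,\ldots,Z_L$ with variances $V_1,\ldots,V_L$;
\item a vector $(N_l)_l$ with covariance matrix $V_0\triangleq\sum_xP_0(x)\operatorname{Cov}\big[(\jmath_l(x;Y_{0,l}))_l\,\big|\,X_0=x\big]$.
\end{itemize}
Define
\begin{equation}\label{eq:Theta}
\Theta\triangleq\min\Big\{\min_{S\text{ tight}}\frac{Z(S)-T_S}{H_S},\ \ \min_{\eta\in\Lambda}\sum_l\eta_l\,(N_l-T_{\sim l})\Big\}.
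\end{equation}
Some cut is tight or some node is active, so $\Theta$ is finite. It is a continuous function of a Gaussian vector, so its support is an interval or a point. Hence it has a unique $\epsilon$-quantile $\theta(\epsilon)$ for each $\epsilon\in(0,1)$.

\begin{theorem}\label{thm:second}
Let the network be regular. If $m=\rho n+a\sqrt n+o(\sqrt n)$, then
\begin{equation}\label{eq:second}
\PP[\Theta>a]\le\liminf_{n\to\infty}\Pint(m,n)\le\limsup_{n\to\infty}\Pint(m,n)\le\PP[\Theta\ge a].
\end{equation}
Consequently, for every $\epsilon\in(0,1)$,
\begin{equation*}
\mint(n,\epsilon)=\rho n+\theta(\epsilon)\sqrt n+o(\sqrt n).
\end{equation*}
\end{theorem}

The proof is in Appendix~\ref{app:second}.

\subsection{Remarks}

\emph{The boundary:} The case left undecided in~\cite{TLOJ} is $m=n$ and $\rho=1$. Unless $\Theta=0$ almost surely, one of the Gaussian variables in~\eqref{eq:Theta} is nondegenerate, and so $\PP[\Theta\ge0]\le1/2$. For such networks reliable communication is impossible on the boundary, even with interaction.

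\medskip
\emph{Amount of interaction:} Our code has one uplink stage and one downlink stage, as in~\cite{TLOJ}. Only acknowledgement bits travel against the flow of data. They use the given noisy channels and are charged to the blocklength. For any prescribed accuracy in~\eqref{eq:second}, their number does not grow with $n$.

\medskip
\emph{Broadcasting with feedback:} The idea of steering the input distribution to equalise the receivers is due to Trillingsgaard, Yang, Durisi and Popovski~\cite{TYDP}. They send a common message to two receivers, under a per-receiver error criterion. Their encoder knows the message and sees every channel output, so it can compute each receiver's shortfall. Our relay cannot. Instead it \emph{probes} Node~$j$ with a codeword that depends both on the data being decoded and on fresh data \emph{from Node~$j$ itself}. To Node~$j$ this is pure redundancy, and the time it takes to decode reveals its shortfall. To every other node the same symbols carry new information at the full rate.

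\medskip
\emph{Rateless coding:} Stopping a codeword when its information density crosses a threshold is a known device~\cite{PPVfb}. Tyagi, Viswanath and Watanabe~\cite{TVW} used acknowledgements to attain the second-order limit of two-party data exchange over noiseless links.

\medskip
\emph{Regularity:} A condition such as (ii) is to be expected. Already for one channel, feedback changes the second-order term when the optimal inputs have different variances~\cite{WSA}. Condition (i) is what makes acknowledgements and probes possible. We do not determine the second-order term of irregular networks.

\section{Joint Source-Channel Coding Beyond the Boundary}\label{sec:exp}

We now drop regularity. A \emph{test network} consists of a source pmf $\tilde p\ll p$, channels $\tilde q_l(\cdot|x)\ll q_l(\cdot|x)$ and input pmfs $\tilde P_l$, for $l=0,1,\ldots,L$. Let $\tilde H_S$ be its conditional entropies and $\tilde q_{0,l}$ its downlink marginals. Its divergence from the true network and its largest violation of the first-order conditions are
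\begin{align*}
\tilde D(r)&\triangleq rD(\tilde p\|p)+\sum_{l=0}^LD(\tilde q_l\|q_l|\tilde P_l),\\
\tilde\Delta(r)&\triangleq\max\Big\{0,\ \max_S\Big[r\tilde H_S-\sum_{l\in S}I(\tilde P_l,\tilde q_l)\Big],\ \max_l\big[r\tilde H_{\sim l}-I(\tilde P_0,\tilde q_{0,l})\big]\Big\}.
\end{align*}
Let $G(r)$ be the minimum of $\tilde D(r)+\tilde\Delta(r)$ over all test networks. The next theorem is proved in Appendix~\ref{app:exp}.

\begin{theorem}\label{thm:exp}
For every source and all channels, if $m/n\to r\in(0,\infty)$ then
\begin{equation*}
\lim_{n\to\infty}-\frac1n\log\Pone(m,n)=\lim_{n\to\infty}-\frac1n\log\Pint(m,n)=G(r).
\end{equation*}
Moreover, $G(r)>0$ if and only if $r>\rho$.
\end{theorem}

The formula extends the single-channel exponent of Dueck and K\"orner~\cite{DK}, which is also unaffected by feedback~\cite{CKfb}. Fong and Tan~\cite{FT} proved an exponential strong converse for networks with independent messages and a tight cut-set bound, and left the exact exponent open. Observe that only the \emph{largest} violation is charged, although all nodes must succeed together. The reason is that the nodes can all bet on the same random subset of source sequences, and one bet relieves every constraint at once.

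\section{One-Round Codes}\label{sec:one}

The upper bound in Theorem~\ref{thm:second} applies to one-round codes. In view of Theorem~\ref{thm:exp}, one might expect them always to attain it. This is false.

\begin{theorem}\label{thm:one}
Let the network be regular and let $\epsilon\in(0,1)$. Then $\mone(n,\epsilon)=\rho n+O(\sqrt n)$, and the following hold.
\begin{enumerate}
\item[(a)] Suppose that $P_0$ maximises $I_l(\cdot)$ for every active $l$. Suppose also that either $V_l=0$ for every $l$ in a tight cut, or $\rho H(W)<\sum_{l=1}^LC_l$. Then
\begin{equation*}
\mone(n,\epsilon)=\rho n+\theta(\epsilon)\sqrt n+o(\sqrt n).
\end{equation*}
\item[(b)] Suppose that no cut is tight, $\Lambda$ is a single point, at least two nodes are binding, and the restriction of $V_0$ to the binding nodes is nonsingular. Then
\begin{equation*}
\liminf_{n\to\infty}\frac{\mint(n,\epsilon)-\mone(n,\epsilon)}{\sqrt n}>0.
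\end{equation*}
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:one}. By concavity, the first hypothesis of (a) holds whenever at most one node is active. Part (a) therefore covers every regular network whose only bottleneck is the downlink to one node. It also covers regular networks of noiseless links, as in the satellite problem of~\cite{WWW}.

Part (b) is the counterpart of the feedback gain in~\cite{TYDP}; see~\cite{Pol} for the related compound channel. Appendix~\ref{app:ex} gives a two-node example. Outside the cases in (a), the exact second-order term of one-round codes is not determined here.

\appendices

\section{Preliminaries}\label{app:pre}

We use three standard facts. First, $\sum_{\bm w_S}2^{-h_S(\bm w)}\le1$ for every $\bm w_{S^c}$. Second, the variance of an information density is bounded by a constant that depends only on the alphabets. Third, let $\imath$ be the information density of $(P,q)$, let $\bar{\bm X}$ be i.i.d.\ $P$, and let $\bm y$ be a fixed output sequence of positive probability. Then $\EE\,2^{\imath(\bar{\bm X};\bm y)}=1$, so
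\begin{equation}\label{eq:thr}
\PP[\imath(\bar{\bm X};\bm y)\ge c]\le2^{-c}\qquad\text{for all real }c.
\end{equation}

The first lemma is a cut-set form of the usual information-spectrum converse (compare~\cite{PPV,KV}).

\begin{lemma}\label{lem:cut}
For every network, every interactive code, all output pmfs $R_1,\ldots,R_L,R$ and every real $\gamma$,
\begin{align*}
\PP\Big[\set C,\ h_S(\bm W)\ge\gamma+\sum_{l\in S}\log\frac{q_l^n(\bm Y_l|\bm X_l)}{R_l^n(\bm Y_l)}\Big]&\le2^{-\gamma}\quad\text{for each cut }S,\\
\PP\Big[\set C,\ h_{\sim l}(\bm W)\ge\gamma+\log\frac{q_{0,l}^n(\bm Y_{0,l}|\bm X_0)}{R^n(\bm Y_{0,l})}\Big]&\le2^{-\gamma}\quad\text{for each node }l.
\end{align*}
Here $q^n$ denotes the product of the $n$ transition probabilities.
\end{lemma}

\begin{IEEEproof}
Let $\bar\PP$ be the law of the same code when the outputs of each uplink $l\in S$ are drawn from $R_l$, whatever the inputs. Under $\bar\PP$, the estimate of a node in $S^c$ is independent of $\bm W_S$ given $\bm W_{S^c}$. Hence $\bar\EE[1_{\set C}\,2^{h_S(\bm W)}]\le1$. Each outcome $\omega$ in the first event has $\PP[\omega]\le2^{h_S(\bm W)-\gamma}\,\bar\PP[\omega]$. Summing over $\omega$ gives the first bound.

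For the second, replace the downlink by $R(y_l)q_0(y_{\sim l}|x,y_l)$, choosing the conditional law arbitrarily where it is undefined. Then $\bm Y_{0,l}$ is independent of $\bm W$, and the same argument applies to the estimate of Node~$l$.
\end{IEEEproof}

The second lemma is a threshold form of the binning argument of~\cite{TLOJ,Tuncel}, with an added thinning parameter $u\ge0$. Let $f_l$ be independent uniformly random maps from the source sequences of Node~$l$ to $\{0,1\}^{k_l}$, and put $f(\bm w)\triangleq(f_l(\bm w_l))_l$. For each tuple $b$ of bin indices, draw an independent codeword $\bm x(b)$ of some fixed length, i.i.d.\ from a pmf $P$. The relay sends $\bm x(f(\bm W))$. Let the set $\set U$ contain $\bm W$, and contain each other source tuple independently with probability $2^{-u}$. A tuple $\bm w\in\set U$ with $\bm w_l=\bm W_l$ \emph{passes} at Node~$l$ if
\begin{subequations}\label{eq:test}
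\begin{align}
h_S(\bm w)+\gamma&\le k(S)+u\quad\text{for every cut }S,\label{eq:testa}\\
h_{\sim l}(\bm w)+\gamma&\le\jmath_l^P\big(\bm x(f(\bm w));\bm Y_{0,l}\big)+u,\label{eq:testb}
\end{align}
\end{subequations}
where $\jmath_l^P$ is the information density of $(P,q_{0,l})$.

\begin{lemma}\label{lem:bin}
The probability that some $\bm w\ne\bm W$ passes at Node~$l$ is at most $2^{L-\gamma}$.
\end{lemma}

\begin{IEEEproof}
Condition on $\bm W$, and first consider tuples with $f(\bm w)=f(\bm W)$. For each nonempty $S\subseteq{\sim}l$, at most $2^{k(S)+u-\gamma}$ tuples satisfy~\eqref{eq:testa} and differ from $\bm W$ in exactly the components $S$. Each lies in $\set U$ and in the true bins with probability $2^{-u-k(S)}$. So each $S$ contributes at most $2^{-\gamma}$.

If $f(\bm w)\ne f(\bm W)$, the codeword of $\bm w$ is independent of $\bm Y_{0,l}$. By~\eqref{eq:thr}, $\bm w$ lies in $\set U$ and satisfies~\eqref{eq:testb} with probability at most $2^{-h_{\sim l}(\bm w)-\gamma}$. These terms sum to at most $2^{-\gamma}$.
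\end{IEEEproof}

The third lemma describes how downlink rate can be moved between nodes. Let $D_l(x)$ be the divergence of $q_{0,l}(\cdot|x)$ from the output pmf of $(P_0,q_{0,l})$.

\begin{lemma}\label{lem:tilt}
Let the network be regular.
\begin{enumerate}
\item[(a)] If $l$ is binding, then $D_l(x)<\infty$ for all $x$. For $\eta\in\Lambda$ we have $\sum_{l\text{ binding}}\eta_lD_l(x)\le\rho$, with equality if $P_0(x)>0$.
\item[(b)] For all $K,\delta>0$ there is $t_0>0$ with the following property. If $0<t<t_0$, $\beta\in[-K,K]^L$ and $\eta\cdot\beta\ge\delta$ for all $\eta\in\Lambda$, then some $P$ has $I_l(P)+t\beta_l\ge\rho H_{\sim l}$ for all $l$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) For $\eta\in\Lambda$, the function $\sum_l\eta_lI_l(\cdot)$ attains its maximum $\rho$ at $P_0$. Its one-sided derivative towards the point mass at $x$ is $\sum_{l:\eta_l>0}\eta_lD_l(x)-\rho$, which must be nonpositive. The average of these derivatives under $P_0$ is zero.

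(b) Let $\Sigma\triangleq\{\eta\ge0:\sum_l\eta_lH_{\sim l}=1\}$ and $g(\eta)\triangleq\max_P\sum_l\eta_lI_l(P)$. The function $g$ is continuous, and $g\ge\rho$ on $\Sigma$ with equality exactly on $\Lambda$. By the minimax theorem,
\begin{equation*}
\max_P\min_l\frac{I_l(P)+t\beta_l}{H_{\sim l}}=\min_{\eta\in\Sigma}\big[g(\eta)+t\,\eta\cdot\beta\big].
\end{equation*}
If $\eta$ is at $\ell_1$-distance less than $\delta/K$ from $\Lambda$, then $\eta\cdot\beta\ge0$. On the rest of $\Sigma$, which is compact, $g-\rho$ is bounded away from zero. So the right side is at least $\rho$ for small $t$.
\end{IEEEproof}

From now on $s\triangleq\sqrt n$ and, unless stated otherwise, $\gamma\triangleq n^{2/5}$.

\section{Proof of Theorem~\ref{thm:second}}\label{app:second}

The expansion of $\mint$ follows from~\eqref{eq:second}, monotonicity in $m$ and uniqueness of the quantile. We prove the two halves of~\eqref{eq:second}.

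\subsection{Achievability}

\subsubsection{Proof Outline}

We split the source into a long part and a short part. Each uplink delivers as many bin bits as its noise allows. The relay broadcasts the long part, stopping slightly early, and then probes the nodes one at a time until each has decoded it. The probe lengths tell the relay which input pmf to use for the short part.

Fix a small $\delta>0$ and a large $A$. Put $d\triangleq\lceil\delta s\rceil$ and $J\triangleq\lceil2A/\delta\rceil$. We take $n$ large with $A$ and $\delta$ fixed. The constants in $O(\delta)$ depend only on the network. Let $\bm W''$ be the last $m''\triangleq\lceil n^{3/4}\rceil$ source symbols and $\bm W'$ the first $m'\triangleq m-m''$.

The code uses a bounded number of control bits, at instants fixed in advance. All capacities are positive, so repetition codes of length $O(\gamma)$ carry a bit from a node to the relay, or from the relay to all nodes, with vanishing error probability. Reserving these channel uses changes $n$ by $o(s)$, which preserves the relation $m=\rho n+as+o(s)$. We may therefore treat control bits as free and noiseless.

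All binning maps and codebooks below are drawn independently. Averaging then yields a deterministic code.

\subsubsection{Uplink Code}

Node~$l$ has uniformly random binning maps $f_l''$ and $f_l'$, whose outputs have
\begin{equation*}
k_l''\triangleq\lceil m''C_l/\rho+\delta s\rceil\qquad\text{and}\qquad\lceil2nC_l\rceil
\end{equation*}
bits respectively. It forms the string consisting of $B_l''\triangleq f_l''(\bm W_l'')$ followed by $f_l'(\bm W_l')$.

The first $\kappa_l\triangleq\lfloor(n-As)C_l\rfloor$ bits of the string select a word from an i.i.d.\ $P_l$ codebook of length $n$. At the checkpoints $n-Jd,\ldots,n-d,n$, the relay looks for a word whose information density so far is at least $\kappa_l+\gamma$. Let $\sigma_l$ be the first checkpoint at which it finds one. It decodes that word and announces the fact to all nodes.

Node~$l$ then abandons the word. In the remaining $n-\sigma_l$ uses it sends the next $\max\{0,\lfloor(n-\sigma_l)C_l-\delta s\rfloor\}$ bits with an ordinary channel code. Since $n-\sigma_l\le Jd$, the rate of this code is bounded away from $C_l$, and its maximal error probability can be made to vanish.

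The relay now has $B_l''$ and a prefix $B_l'$ of $f_l'(\bm W_l')$. All nodes know the length $k_l'$ of this prefix. Write $B'\triangleq(B_l')_l$ and $B''\triangleq(B_l'')_l$.

\subsubsection{Downlink Code}

There are three phases.

\emph{Phase 1.} The relay sends a word $\bm x(B')$ from an i.i.d.\ $P_0$ codebook of length $n'\triangleq\lfloor m'/\rho-As\rfloor$.

\emph{Phase 2.} For $j=1,\ldots,L$ in turn, the relay starts to send a \emph{probe} $\bm x_j(B',B_j'')$ from an i.i.d.\ $P_0$ codebook of length $Jd$. Node~$j$ knows $B_j''$. From its point of view, Phase~1 and the first $t$ symbols of this probe form one codeword indexed by $B'$. At the checkpoints $t=0,d,\ldots,Jd$, it applies test~\eqref{eq:test} to this codeword, with bin lengths $k_l'$ and $u=0$. Let $\tau_j$ be the first checkpoint at which some tuple passes. Node~$j$ takes that tuple as its estimate of $\bm W'$ and acknowledges. The relay repeats the acknowledgement to all nodes and moves on. All these control bits are sent at the fixed instants $n'+id$, $0\le i\le LJ$.

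\emph{Phase 3.} There remain $n''\triangleq n-n'-\sum_j\tau_j=m''/\rho+O(s)$ downlink uses. By a fixed rule depending on $(\tau_j)_j$, the relay chooses a pmf $P$ such that
\begin{equation}\label{eq:choose}
n''I_l(P)+I_l\sum_{j\ne l}\tau_j\ \ge\ m''H_{\sim l}+\delta s\qquad\text{for all }l.
\end{equation}
It sends a word $\bm x''(B'')$ from an i.i.d.\ $P$ codebook of length $n''$. There is one such codebook for each value of $(\tau_j)_j$.

If a search never succeeds, it stops at its last checkpoint. If~\eqref{eq:choose} has no solution, the relay uses $P_0$. Both cases count as errors.

\subsubsection{Decoding}

Node~$l$ computes $B'$ from its estimate of $\bm W'$. It then looks for a tuple $\bm w''$ with $\bm w_l''=\bm W_l''$ such that
\begin{enumerate}
\item[(i)] $h_S(\bm w'')\le m''H_S+\gamma$ for every cut $S$;
\item[(ii)] for each $j\ne l$, the first $\tau_j$ symbols of $\bm x_j(B',f_j''(\bm w_j''))$ have information density at least $\tau_jI_l-\gamma$ with the corresponding outputs at Node~$l$;
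\item[(iii)] the word $\bm x''(f''(\bm w''))$ has information density $\jmath_l^P$ at least $n''I_l(P)-\gamma$ with the Phase~3 output at Node~$l$.
\end{enumerate}

\subsubsection{Error Analysis}

Consider a \emph{reference run}, in which every decision is correct and every search stops when the true candidate first passes. Draw channel outputs for the unsent tails of the true codewords as well. The actual run follows the reference run and ends correctly provided that the true candidates pass, no wrong candidate passes, \eqref{eq:choose} has a solution, and the ordinary channel codes do not fail.

Call the source, the true words of the random codebooks and their outputs the \emph{record}. The record determines $\sigma_l$, $k_l'$, $\tau_j$ and $P$. Its law is the same for every choice of the binning maps, so it is independent of them. Given the record and the maps, all other codewords keep their original independent laws.

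\medskip
\emph{The true candidates pass.} Let the true uplink word of Node~$l$, at its full length, have information density $nC_l+s\xi_l$. Define $\hat T_S$ and $\zeta_l$ by
\begin{equation*}
h_S(\bm W')=m'H_S+s\hat T_S,\qquad \jmath_l(\text{Phase 1})=n'I_l+s(\zeta_l+\hat T_{\sim l}),
\end{equation*}
where $\jmath_l(\text{Phase 1})$ is the density of the true Phase~1 word at Node~$l$. Put
\begin{equation*}
\Theta_n\triangleq\min\Big\{\min_{S\text{ tight}}\frac{\xi(S)-\hat T_S}{H_S},\ \min_{\eta\in\Lambda}\eta\cdot\zeta\Big\}.
\end{equation*}
The per-letter covariance matrix of the Phase~1 densities is $V_0$ plus that of $(D_l(X_0))_l$, where $X_0\sim P_0$. By Lemma~\ref{lem:tilt}(a), the second term vanishes in every direction $\eta\in\Lambda$. The central limit theorem therefore shows that $\Theta_n$ converges in law to $\Theta$.

Let $c$ be a sufficiently large constant depending only on the network. Let $\set G$ be the event that
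\begin{itemize}
\item $\Theta_n>a+c\delta$;
\item $|\xi_l|\le AC_l/2$, $|\zeta_l|\le AI_l/2$ and $|\hat T_S|\le A$ for all $l$ and $S$;
\item each \emph{short sum} is within $\gamma$ of its mean.
\end{itemize}
The short sums are the values $h_S(\bm W'')$ and the densities of the following true words: each uplink word after each checkpoint, each probe at each node up to each checkpoint, and the Phase~3 word at each node (with mean taken given $(\tau_j)_j$). There are boundedly many, and each has variance $O(n^{3/4})=o(\gamma^2)$. By Chebyshev's inequality,
\begin{equation}\label{eq:G}
\liminf_{n\to\infty}\PP[\set G]\ge\PP[\Theta>a+c\delta]-O(A^{-2}).
\end{equation}

Assume that $\set G$ occurs. At checkpoint $t$, the true uplink word has density at least $tC_l+s\xi_l-\gamma$. It therefore passes, and $n-\sigma_l\ge(A+\xi_l/C_l-\delta)s-o(s)$. So uplink $l$ delivers at least $nC_l+(\xi_l-O(\delta))s$ bits. Subtracting $k_l''$ and using $n=(m-as)/\rho+o(s)$ gives
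\begin{equation*}
k_l'\ge m'C_l/\rho+\big(\xi_l-aC_l/\rho-O(\delta)\big)s.
\end{equation*}
For a tight cut it follows that
\begin{equation*}
k'(S)-h_S(\bm W')\ge\big(\xi(S)-\hat T_S-aH_S-O(\delta)\big)s\ge\gamma.
\end{equation*}
For any other cut the difference grows linearly in $n$. Thus $\bm W'$ satisfies~\eqref{eq:testa}.

If Node~$l$ is not active, then $n'I_l-m'H_{\sim l}$ grows linearly in $n$, so $\bm W'$ passes at $\tau_l=0$. Suppose that Node~$l$ is active. At checkpoint $t$ of its own probe, the accumulated density minus $h_{\sim l}(\bm W')$ is at least $tI_l-(AI_l-\zeta_l)s-o(s)$. Since $Jd\ge2As$, the tuple $\bm W'$ passes, and
\begin{equation}\label{eq:tau}
\tau_l\le(A-\zeta_l/I_l+\delta)s+o(s).
\end{equation}

Next we solve~\eqref{eq:choose}. It can be written as $I_l(P)+(s/n'')\beta_l\ge\rho H_{\sim l}$, where
\begin{equation*}
s\beta_l\triangleq\rho H_{\sim l}\,n''+I_l\sum_{j\ne l}\tau_j-m''H_{\sim l}-\delta s.
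\end{equation*}
The vector $\beta$ is bounded uniformly in $n$, and $s/n''\to0$. For an active node the probes of the other nodes cancel, and~\eqref{eq:tau} gives
\begin{equation*}
s\beta_l=I_l(n-n'-\tau_l)-m''H_{\sim l}-\delta s\ \ge\ \big(\zeta_l-aH_{\sim l}-O(\delta)\big)s.
\end{equation*}
Every $\eta\in\Lambda$ is supported on active nodes, so $\eta\cdot\beta\ge\Theta_n-a-O(\delta)\ge\delta$. Lemma~\ref{lem:tilt}(b) now provides $P$. Finally, $\bm W''$ satisfies (i)--(iii) because the short sums are within $\gamma$ of their means.

\medskip
\emph{No wrong candidate passes.} By~\eqref{eq:thr}, a wrong uplink word passes at a given checkpoint with probability at most $2^{-\gamma}$. The lengths $k_l'$ are independent of the source and the binning maps. Conditioning on them and on $B''$, Lemma~\ref{lem:bin} bounds the probability of a wrong estimate of $\bm W'$ at a given checkpoint by $2^{L-\gamma}$. There are boundedly many checkpoints.

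It remains to treat $\bm W''$ at Node~$l$. Condition on the record and on the maps $f_j'$. Consider the tuples that satisfy (i) and differ from $\bm W''$ in exactly the components $S$, where $\emptyset\ne S\subseteq{\sim}l$. There are at most $2^{m''H_S+\gamma}$ of them. For such a tuple, let $F\subseteq S$ be the set of components whose \emph{bin indices} differ from the true ones.

Since $C(S)\ge\rho H_S$, the expected number of tuples with $F=\emptyset$ is at most
\begin{equation*}
2^{m''H_S+\gamma-k''(S)}\le2^{\gamma-\delta s}.
\end{equation*}
Now fix $F\ne\emptyset$. The bins in $S\setminus F$ collide with probability $2^{-k''(S\setminus F)}$. The tuple's probes for $j\in F$ and its Phase~3 word are independent of each other and of the record, so~\eqref{eq:thr} applies to each. Also $k_j''\ge I_l\tau_j$ for large $n$, because $\tau_j=O(s)$. Hence the expected number of passing tuples with these $S$ and $F$ is at most $2^E$, where
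\begin{align*}
E&\triangleq m''H_S-I_l\,\tau(S)-n''I_l(P)+(L+1)\gamma\\
&\le-\delta s+(L+1)\gamma-m''(H_{\sim l}-H_S)+I_l\sum_{j\notin S\cup\{l\}}\tau_j .
\end{align*}
The inequality is~\eqref{eq:choose}, which holds on $\set G$. If $S={\sim}l$, the last two terms vanish. Otherwise $H_{\sim l}-H_S=H(W_{S^c}|W_l)>0$ by regularity, and their sum is negative because $m''/s\to\infty$. In both cases $E\to-\infty$.

We conclude that the code succeeds with probability at least $\PP[\set G]-o(1)$. Letting $A\to\infty$ and $\delta\to0$ in~\eqref{eq:G} proves the lower bound in~\eqref{eq:second}. \hfill$\blacksquare$

\subsection{Converse}

Fix a sequence of interactive codes, and realise the channels as follows. For each channel and each input letter $x$, draw in advance an i.i.d.\ list of outputs from the law given $x$. The $k$-th use of $x$ returns the $k$-th entry of that list. The lists are independent of each other and of the source.

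We first show that success forces the input types to be nearly optimal. Let $\hat P_l$ be the input type of channel $l$. By Kolmogorov's maximal inequality applied to each list, the joint input-output type differs from $\hat P_l\times q_l$ by $o(1)$ in probability. If $\hat Q_l$ is the output type of uplink $l$, uniform continuity then gives
\begin{equation*}
\frac1n\log\frac{q_l^n(\bm Y_l|\bm X_l)}{\hat Q_l^n(\bm Y_l)}-I(\hat P_l,q_l)\to0\quad\text{in probability.}
\end{equation*}
The same holds for each downlink marginal. Apply Lemma~\ref{lem:cut} to each of the polynomially many choices of output types. Outside an event of vanishing probability, $\set C$ implies
\begin{equation*}
\rho H_S\le\sum_{l\in S}I(\hat P_l,q_l)+o(1)\qquad\text{and}\qquad\rho H_{\sim l}\le I_l(\hat P_0)+o(1)
\end{equation*}
for all $S$ and $l$, with deterministic $o(1)$ terms. By compactness and uniqueness of the optimisers, it then implies
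\begin{equation}\label{eq:types}
\hat P_l=P_l+o(1)\ \text{ for every $l$ in a tight cut},\qquad\hat P_0=P_0+o(1)\ \text{ if }\Lambda\ne\emptyset.
\end{equation}

Let $l$ belong to a tight cut. Let $M_{l,x}(k)$ be the centred sum of $\imath_l(x;\cdot)$ over the first $k$ entries of the list for $x$. The mean of $\imath_l(x;\cdot)$ is at most $C_l$, with equality if $P_l(x)>0$. Thus
\begin{equation*}
\imath_l(\bm X_l;\bm Y_l)\le nC_l+\sum_xM_{l,x}\big(n\hat P_l(x)\big).
\end{equation*}
We remove the random indices by Anscombe's argument~\cite{Ans}. By Kolmogorov's inequality, $M_{l,x}$ oscillates by $o(s)$ in probability over any fixed window of length $o(n)$. On~\eqref{eq:types}, the last sum is therefore $sZ_l^n+o(s)$ in probability, where
\begin{equation*}
Z_l^n\triangleq\frac1s\sum_xM_{l,x}\big(\lfloor nP_l(x)\rfloor\big).
\end{equation*}
For a binding node, define $N_l^n$ in the same way from $\jmath_l$ and the downlink lists. On~\eqref{eq:types} we obtain, in probability,
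\begin{equation*}
\jmath_l(\bm X_0;\bm Y_{0,l})=n\rho H_{\sim l}+s(b_l+N_l^n)+o(s),\qquad
b_l\triangleq\frac1s\sum_{t=1}^n\big(D_l(X_{0,t})-\rho H_{\sim l}\big).
\end{equation*}
By Lemma~\ref{lem:tilt}(a), these quantities are finite and $\eta\cdot b\le0$ for all $\eta\in\Lambda$, the product being taken over binding nodes.

Put $T_S^n\triangleq(h_S(\bm W)-mH_S)/s$. The variables $(T^n,Z^n,N^n)$ do not depend on the code, and they converge jointly in law to the corresponding components of $(T,Z,N)$. Fix $\delta>0$ and apply Lemma~\ref{lem:cut} with the output pmfs induced by $P_0,\ldots,P_L$. Outside an event of vanishing probability, $\set C$ implies
\begin{align}
Z^n(S)-T_S^n&\ge(a-\delta)H_S&&\text{for all tight }S,\notag\\
N_l^n+b_l-T_{\sim l}^n&\ge(a-\delta)H_{\sim l}&&\text{for all binding }l.\label{eq:conv}
\end{align}
Weighting~\eqref{eq:conv} by any $\eta\in\Lambda$ gives $\sum_l\eta_l(N_l^n-T_{\sim l}^n)\ge a-\delta$. The portmanteau theorem yields $\limsup\PP[\set C]\le\PP[\Theta\ge a-\delta]$. Let $\delta\to0$. \hfill$\blacksquare$

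\section{Proof of Theorem~\ref{thm:exp}}\label{app:exp}

The test networks form a compact set, and $\tilde D(r)+\tilde\Delta(r)$ is jointly continuous in $r$ and the test network. So the minimum is attained and $G$ is continuous. We have $G(r)=0$ exactly when the true network has $\tilde\Delta(r)=0$ for some input pmfs, that is, when $r\le\rho$.

\subsection{Achievability}

Fix $\delta>0$ and a test network attaining $G(r)$. We design a one-round code for the test network, whose law we denote by $\tilde\PP$. All densities in the decoders are those of the test network. Put
\begin{equation*}
k_l\triangleq\max\big\{0,\lfloor n(I(\tilde P_l,\tilde q_l)-\delta)\rfloor\big\},\qquad u\triangleq n\big(\tilde\Delta(r)+(L+1)\delta\big).
\end{equation*}
Node~$l$ sends its $k_l$-bit bin index with an i.i.d.\ $\tilde P_l$ codebook, and the relay decodes it with vanishing error probability. The relay and the nodes then use the code and test of Lemma~\ref{lem:bin} with $P=\tilde P_0$. The set $\set U$ is now part of the code. It is shared by all nodes, and it contains \emph{every} tuple independently with probability $2^{-u}$.

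The event $\bm W\in\set U$ has probability $2^{-u}$ and is independent of the source, the maps, the codebooks and the noise. Given this event, $\set U$ has the law required by Lemma~\ref{lem:bin}, so with high probability no wrong tuple passes. The true tuple passes at all nodes with high probability, by the law of large numbers and the choice of $u$. The law of large numbers also shows that, with high probability, the realised source and channel sequences $\omega$ satisfy
\begin{equation}\label{eq:lr}
\log\big(\tilde\PP[\omega]/\PP[\omega]\big)\le n\big(\tilde D(r)+\delta\big),
\end{equation}
where both probabilities are computed for the realised code.

Hence, for large $n$, some deterministic code satisfies $\set C$ and~\eqref{eq:lr} together with $\tilde\PP$-probability at least $2^{-u-1}$. On the true network this code has
\begin{equation*}
\PP[\set C]\ge2^{-u-1-n(\tilde D(r)+\delta)}=2^{-1-n(G(r)+(L+2)\delta)}.
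\end{equation*}
Let $\delta\to0$. \hfill$\blacksquare$

\subsection{Converse}

Fix an interactive code. Partition its outcomes of positive probability according to the type of the source and the joint input-output type of each channel. There are polynomially many classes. The types of a class $\set T$ define a test network, where we take $\tilde q_l(\cdot|x)=q_l(\cdot|x)$ for unused letters $x$. Let $\tilde\PP$ be the law of the same code on that network. Every $\omega\in\set T$ satisfies
\begin{equation*}
\PP[\omega]=2^{-n\tilde D(m/n)}\,\tilde\PP[\omega].
\end{equation*}

Apply Lemma~\ref{lem:cut} to the test network, with the output types as auxiliary pmfs. On $\set T$, the source terms equal $m\tilde H_S$ and the channel terms equal $nI(\tilde P_l,\tilde q_l)$ or $nI(\tilde P_0,\tilde q_{0,l})$. If $\tilde\Delta(m/n)>0$, take the most violated constraint and $\gamma=n\tilde\Delta(m/n)$. This gives $\tilde\PP[\set C\cap\set T]\le2^{-n\tilde\Delta(m/n)}$, which is trivially true otherwise. Thus $\PP[\set C\cap\set T]\le2^{-nG(m/n)}$. Sum over the classes and use the continuity of $G$. \hfill$\blacksquare$

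\section{Proof of Theorem~\ref{thm:one}}\label{app:one}

\subsection{Achievability}

Let Node~$l$ send a $k_l$-bit bin index with an i.i.d.\ $P_l$ codebook, decoded at threshold $k_l+\gamma$. On the downlink use Lemma~\ref{lem:bin} with $P=P_0$ and $u=0$. Wrong candidates pass with vanishing probability.

Take $k_l=\lfloor nC_l-As\rfloor$ and $m=\lfloor\rho n-A^2s\rfloor$ with $A$ large. By Chebyshev's inequality, the true candidates fail with probability $O(A^{-2})+o(1)$. Together with Theorem~\ref{thm:second}, this gives $\mone(n,\epsilon)=\rho n+O(s)$.

Now assume the hypotheses of (a), and let $m=\rho n+as+o(s)$. It suffices to show that $\liminf\Pone\ge\PP[\Theta>a]$. For each active $l$, the set $\Lambda$ contains the $l$-th unit vector divided by $H_{\sim l}$. The second minimum in~\eqref{eq:Theta} is therefore
\begin{equation*}
\min_{l\text{ active}}(N_l-T_{\sim l})/H_{\sim l}.
\end{equation*}
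By Lemma~\ref{lem:tilt}(a), $D_l(X_0)$ is almost surely constant for active $l$. So an i.i.d.\ $P_0$ codeword gives the active nodes the covariance $V_0$.

Suppose that $V_l=0$ for every $l$ in a tight cut. Take $k_l=\lfloor nC_l-\gamma\rfloor$ on those uplinks, where the true density is exactly $nC_l$. Take $k_l=\lfloor nC_l-n^{2/3}\rfloor$ on the others. The uplink errors vanish. By the central limit theorem, $\bm W$ passes at all nodes with probability at least $\PP[\Theta>a]-o(1)$.

Suppose instead that $\rho H(W)<\sum_lC_l$. Give each source sequence of Node~$l$ its own i.i.d.\ $P_l$ codeword $\bm x_l(\bm w_l)$. The relay looks for a tuple with
\begin{equation*}
h_S(\bm w)+\gamma\le\sum_{l\in S}\imath_l\big(\bm x_l(\bm w_l);\bm Y_l\big)\quad\text{for all nonempty }S\subseteq\{1,\ldots,L\}.
\end{equation*}
By~\eqref{eq:thr} for the product channel, the wrong tuples that differ from $\bm W$ in exactly $S$ pass with total probability at most $2^{-\gamma}$. The relay then uses Lemma~\ref{lem:bin} with bin lengths so large that~\eqref{eq:testa} holds for every possible tuple. The test for $S=\{1,\ldots,L\}$ has slack linear in $n$. So $\bm W$ again passes all tests with probability at least $\PP[\Theta>a]-o(1)$. \hfill$\blacksquare$

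\subsection{Converse}

Assume the hypotheses of (b), write $\Lambda=\{\eta\}$, and restrict all vectors to the binding nodes. With inequalities between vectors read componentwise, define
\begin{equation*}
\varphi(t)\triangleq\sup\big\{\PP[N\ge z]:\ \eta\cdot z\ge t\big\}.
\end{equation*}
The marginal densities of $N$ are bounded. Shifting $z$ along $(H_{\sim l})_l$ therefore shows that $\varphi$ is Lipschitz.

In a one-round code, $\bm X_0$ is determined before any downlink list is read. Hence $(T^n,b)$ in~\eqref{eq:conv} is independent of $N^n$. That inequality says $N^n\ge z$ for a vector $z$, determined by $(T^n,b)$, with $\eta\cdot z\ge a-\delta+\sum_l\eta_lT_{\sim l}^n$. Since $N$ has a continuous distribution function, $\PP[N^n\ge z]\to\PP[N\ge z]$ uniformly in $z$. Letting $n\to\infty$ and then $\delta\to0$ gives, for $m=\rho n+as+o(s)$,
\begin{equation}\label{eq:Psi}
\limsup_{n\to\infty}\Pone(m,n)\le\Psi(a)\triangleq\EE\,\varphi\Big(a+\sum_l\eta_lT_{\sim l}\Big).
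\end{equation}

The supremum defining $\varphi(t)$ may be restricted to $\eta\cdot z=t$. It is attained, because $\eta>0$ and $\PP[N\ge z]\to0$ as $\max_lz_l\to\infty$. In dimension at least two, the orthant $\{y\ge z\}$ lies in the half-space $\{\eta\cdot y\ge t\}$ and misses an open part of it. The density of $N$ is positive, so $\varphi(t)<\PP[\eta\cdot N\ge t]$ for every $t$.

It follows that $\Psi(\theta(\epsilon))<\PP[\Theta\ge\theta(\epsilon)]=1-\epsilon$. By continuity, $\Psi(a)<1-\epsilon$ for some $a<\theta(\epsilon)$. Thus $\mone(n,\epsilon)\le\rho n+as$ for large $n$, and (b) follows from Theorem~\ref{thm:second}. \hfill$\blacksquare$

\section{Counterexample}\label{app:ex}

The following network shows the size of the gap in Theorem~\ref{thm:one}(b). Its downlink is a pair of mirror-image channels, in the spirit of the antisymmetric channels of~\cite{TYDP}.

\begin{example}
Let $L=2$, let $W_1$ and $W_2$ be independent uniform bits, and let the uplinks be noiseless binary channels. The downlink is binary, and its two outputs are independent given the input. Node~1 receives the input $0$ correctly and sees a fair coin when the input is $1$. Node~2 receives the input $1$ correctly and sees a fair coin when the input is $0$.

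Let $\pi=P(1)$ and let $h_{\mathrm b}$ be the binary entropy function. Then $I_1(P)=h_{\mathrm b}(\pi/2)-\pi$, and $I_2(P)$ is the same function of $1-\pi$. The network is regular, $P_0$ is uniform, and $\rho=h_{\mathrm b}(1/4)-1/2\approx0.311$. No cut is tight. The two derivatives at $\pi=1/2$ are $\pm(\tfrac12\log3-1)\ne0$, so $\Lambda=\{(\tfrac12,\tfrac12)\}$.

Here $T=0$, and $N_1,N_2$ are independent with variance $(\log3)^2/8$. Thus $\Theta=(N_1+N_2)/2$. For $m=\lfloor\rho n\rfloor$, Theorem~\ref{thm:second} and~\eqref{eq:Psi} give
\begin{equation*}
\lim_{n\to\infty}\Pint(m,n)=\frac12,\qquad
\limsup_{n\to\infty}\Pone(m,n)\le\max_z\ \PP[N_1\ge z]\,\PP[N_2\ge-z]=\frac14.
\end{equation*}
\end{example}

\end{document}
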